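\documentclass[10pt]{amsart}
\usepackage{mathptmx}
\usepackage{amssymb}
\usepackage{tikz-cd}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\E{\mathcal E}
\def\co{\colon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title[Strong cohomological rigidity of generalized Bott towers]{Strong cohomological rigidity of generalized Bott towers with equidimensional fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove strong cohomological rigidity for generalized Bott manifolds of any height whose fibers all have the same dimension. For arbitrary generalized Bott manifolds, we prove that cohomology ring isomorphisms preserve Pontrjagin classes, and that the number of diffeomorphism types with a given cohomology ring is bounded in terms of the dimension.
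\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
A \emph{generalized Bott tower} of type $(n_1,\dots,n_h)$ is a sequence
\begin{equation*}
\begin{tikzcd}
B_{h} \arrow[r, "\pi_{h}"] & B_{h-1} \arrow[r, "\pi_{h-1}"] & \cdots \arrow[r, "\pi_2"] & B_1 \arrow[r, "\pi_1"] & B_0 = \{\text{a point}\}
\end{tikzcd}
\end{equation*}
in which $\pi_k$ is the projectivization of a Whitney sum of $n_k+1\geq 2$ complex line bundles. Its top space $B_h$ is called a \emph{generalized Bott manifold} \cite{CMS10}. It is a toric manifold, that is, a smooth complete toric variety, and its complex dimension is $n_1+\dots+n_h$. Type $(1,\dots,1)$ gives the Bott manifolds.

Let us call a toric manifold $B$ \emph{strongly rigid} if, for every toric manifold $B'$, every graded ring isomorphism $H^*(B)\to H^*(B')$ is induced by a diffeomorphism $B'\to B$. Our main result is as follows.

\begin{theo}\label{theo:main}
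A generalized Bott manifold of type $(n,\dots,n)$ is strongly rigid, for every $n\geq1$ and every height. So is a generalized Bott manifold of type $(n_1,\dots,n_h)$, provided that all $n_k\geq 2$ and each $k\geq2$ satisfies
\begin{equation}\label{eq:type}
n_k\leq \min\{n_1,\dots,n_{k-1}\}\quad\text{or}\quad n_k+1\geq n_1+\dots+n_{k-1}.
\end{equation}
\end{theo}

No condition is placed on the line bundles. In particular the theorem applies to every tower with $n_1\geq\dots\geq n_h\geq2$. It does not cover every type. In general we prove rigidity up to a bounded ambiguity.

\begin{theo}\label{theo:finite}
Let $B$ be any generalized Bott manifold, of complex dimension $d$.
\begin{enumerate}
\item If $B'$ is a toric manifold, then every graded ring isomorphism $H^*(B)\to H^*(B')$ preserves the total Pontrjagin class.
\item The toric manifolds whose cohomology ring is isomorphic to $H^*(B)$ form at most $N(d)$ diffeomorphism types, where $N(d)$ depends only on $d$.
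\end{enumerate}
\end{theo}

The background is the cohomological rigidity problem of Masuda and Suh \cite{MS08}. For toric manifolds in general the answer is negative, by recent work of Fu, Gong, Ivanov and Li \cite{FGIL26}. For Bott manifolds, Choi, Masuda and Murai \cite{CMM15} proved the invariance of Pontrjagin classes. Choi, Hwang and Jang \cite{CHJ25} then proved strong rigidity, using Ishida's theorems on filtered isomorphisms \cite{Ish12} and on Hirzebruch surface bundles \cite{Ish21}. This is the case $n=1$ of Theorem \ref{theo:main}. Our argument gives another proof of it, and extends the main theorem of \cite{Ish21} from two stages to any number (Theorem \ref{theo:relative}).

With larger fibers, rigidity is known for products of projective spaces \cite{CMS10} and in height two \cite{CMS10,CP17}. In arbitrary height, Higashitani and Tu \cite{HT26} treat towers with all $n_k\geq2$, when both manifolds are Fano or all nonzero coefficients in the primitive relations of one of them equal $1$. They also show, without these two conditions, that ring isomorphisms are triangular after reordering the stages when all $n_k\geq 2$ \cite[Lemmas 3.6 and 3.7]{HT26}. That case of Theorem \ref{theo:finite} (1) follows from their lemmas. Once $\C P^1$ occurs as a fiber, isomorphisms need not be triangular.

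Even a triangular isomorphism only tells us that certain vector bundles have equal Chern classes. Their rank is in general far below the dimension of the base, so stable methods do not identify them. The main step of this paper is the following.

\begin{theo}\label{theo:bundle}
Let $B$ be a generalized Bott manifold of type $(n_1,\dots,n_h)$, and let $2\leq r\leq n_k+1$ for all $k$. Two Whitney sums of $r$ complex line bundles over $B$ are isomorphic if they have the same total Chern class.
\end{theo}

For $r=2$ over a Bott manifold this is \cite[Theorem 3.1]{Ish12}. Over other toric manifolds it can fail already for $r=2$ \cite{FGIL26}. We prove it by reducing to two torus representations over a single sphere. Their weights turn out to be collinear, or to be the alternate vertices of a polygon inscribed in a conic. In both cases the orbit space of the sphere lies in the stable range.

Section \ref{sec:prelim} describes generalized Bott manifolds by weights. Section \ref{sec:sphere} solves the equivariant problem over a sphere, and Section \ref{sec:bundle} deduces Theorem \ref{theo:bundle}. In Section \ref{sec:algebra} we factor every cohomology ring isomorphism into three kinds of moves. In Section \ref{sec:realize} we realize moves by diffeomorphisms and prove Theorems \ref{theo:main} and \ref{theo:finite}.

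Cohomology has integer coefficients unless we say otherwise.

\section{Preliminaries}\label{sec:prelim}
Let $\Lambda$ be a free abelian group of rank $h$, and let $T=\Hom(\Lambda,S^1)$. The symmetric algebra $\Sym(\Lambda)$ is graded so that $\Lambda$ has degree $1$. For a finite multiset $E$ in $\Lambda$, let $\C^E$ be the unitary representation of $T$ with weights $E$, and let $S(E)$ be its unit sphere.

A \emph{Bott system} on $\Lambda$ is a sequence $\E=(E_1,\dots,E_h)$ of multisets in $\Lambda$, of cardinalities $r_k\geq2$, with the following property. If $\Lambda_k$ is the subgroup generated by $E_1,\dots,E_k$, then $\Lambda_h=\Lambda$, and the elements of $E_k$ are congruent to each other modulo $\Lambda_{k-1}$. We call $E_k$ the $k$-th \emph{stage}, $r_k$ its \emph{rank}, and its elements \emph{weights}. Any choice of weights $x_k\in E_k$ is a basis of $\Lambda$. Put
\begin{equation*}
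Z_k=S(E_1)\times\dots\times S(E_k),\qquad B_k=Z_k/\Hom(\Lambda_k,S^1).
\end{equation*}
For $\lambda\in\Lambda_k$, let $L_\lambda$ be the line bundle over $B_k$ whose sections are the functions of weight $\lambda$ on $Z_k$. Then $B_k$ is the projectivization of $\bigoplus_{\ell\in E_k}L_{\ell-x_k}$ over $B_{k-1}$. So we obtain a generalized Bott tower with $n_k=r_k-1$, and every tower arises in this way. We identify $\Lambda_k$ with $H^2(B_k)$ by $\lambda\mapsto c_1(L_\lambda)$. With
\begin{equation*}
f_k=\prod_{\ell\in E_k}\ell,\qquad I_k=(f_1,\dots,f_k)\subset\Sym(\Lambda_k),
\end{equation*}
the standard formulas for projective bundles give
\begin{equation}\label{eq:ring}
H^*(B_k)=A_k:=\Sym(\Lambda_k)/I_k,\qquad p(B_h)=\prod_{k=1}^h\prod_{\ell\in E_k}(1+\ell^2).
\end{equation}
We omit the index from $Z_h$, $B_h$, $A_h$ and $I_h$.

\begin{lemm}\label{lemm:basic}
\begin{enumerate}
\item $A_k$ is a free $A_{k-1}$-module with basis $1,x_k,\dots,x_k^{r_k-1}$. Hence $A$ is torsion-free, and $I\cap\Sym(\Lambda_k)=I_k$.
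\item For each $\ell\in E_k$ there is a graded ring retraction $A_k\to A_{k-1}$ sending $\ell$ to $0$.
\item $I/\Sym^{>0}(\Lambda)I$ is a free abelian group with basis $f_1,\dots,f_h$. In particular $I$ determines the multiset of ranks.
\end{enumerate}
\end{lemm}
\begin{proof}
The polynomial $f_k$ is monic in $x_k$ and divisible by $\ell$. This gives (1) and (2). It also shows that $f_1,\dots,f_h$ is a regular sequence. So $I/I^2$ is a free $A$-module on the $f_k$, and (3) follows.
\end{proof}

\begin{lemm}\label{lemm:toric}
A toric manifold with the cohomology ring of a generalized Bott manifold is a generalized Bott manifold.
\end{lemm}
\begin{proof}
Its rational cohomology ring is a complete intersection, and is the quotient of the Stanley--Reisner ring of the fan by a regular sequence. So the Stanley--Reisner ring is a complete intersection too. This means that the primitive collections of the fan are pairwise disjoint. Such fans are those of generalized Bott manifolds, by \cite[Corollary 4.4]{Bat91}.
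\end{proof}

Two Bott systems on $\Lambda$ are \emph{equivalent} if their manifolds $Z$ are $T$-equivariantly diffeomorphic. An equivalence descends to a diffeomorphism of the quotients which is the identity on $H^2=\Lambda$. Now let $\varphi$ be a cohomology ring isomorphism between two generalized Bott manifolds. Identifying the two groups $H^2$ by $\varphi$, we get two Bott systems on the same $\Lambda$ with the same ideal $I$. If they are equivalent, then $\varphi$ is induced by a diffeomorphism.

We also need a standard count of vector bundles. It applies to generalized Bott manifolds, which have cells only in even dimensions.

\begin{lemm}\label{lemm:count}
Let $X$ be a finite CW complex with cells only in even dimensions. The complex vector bundles of rank $r$ over $X$ with a given total Chern class form at most
$\prod_{q>r}|\pi_{2q-1}(U(r))|^{b_{2q}(X)}<\infty$
isomorphism classes. In particular there is at most one class if $\dim X\leq 2r$.
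\end{lemm}
\begin{proof}
Two bundles which agree on the $(2q-2)$-skeleton differ on each $2q$-cell by an element of $\pi_{2q-1}(U(r))$. For $q\leq r$ this group is $\Z$, and a generator changes the value of $c_q$ on the cell by $\pm(q-1)!$. So the difference vanishes if the Chern classes agree. For $q>r$ the group is finite.
\end{proof}

\section{Torus representations over a sphere}\label{sec:sphere}
Let $r\geq 2$. In this section $a=\{a_i\}$, $b=\{b_j\}$ and $\nu=\{\nu_t\}$ are multisets of $r$ elements of $\Lambda$ such that
\begin{equation}\label{eq:constant}
\prod_j(Y+b_j)-\prod_i(Y+a_i)=c\prod_t\nu_t\quad\text{in }\Sym(\Lambda)[Y].
\end{equation}
Here $c$ is a nonzero integer and the $\nu_t$ are primitive. We choose their signs so that proportional ones are equal. Let $U(a,b)$ be the $T$-space of unitary isomorphisms $\C^a\to\C^b$.

\begin{prop}\label{prop:sphere}
There is a continuous $T$-equivariant map $S(\nu)\to U(a,b)$.
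\end{prop}

Substitute $Y=-a_i$ or $Y=-b_j$ in \eqref{eq:constant} and use unique factorization. We obtain:
\begin{itemize}
\item[($*$)] For fixed $i$, the $r$ differences $b_j-a_i$ are nonzero multiples of the $r$ elements $\nu_t$, in some order. The same holds for fixed $j$.
\end{itemize}

\begin{rema}
The $\nu_t$ may all be equal, as for $a=\{x,5x,6x\}$ and $b=\{2x,3x,7x\}$. They may also be distinct. For $a=\{x,-2x-2w,x+2w\}$ and $b=-a$, the right side of \eqref{eq:constant} is $4x(x+w)(x+2w)$. This is a relation in any tower with a stage $\{x,x+w,x+2w\}$.
\end{rema}

\begin{lemm}\label{lemm:polygon}
Suppose that the $\nu_t$ are not all equal. Then they are pairwise linearly independent, they generate a subgroup of rank $2$, and $r\in\{2,3,4,6\}$. Moreover, the three multisets can be indexed by $\Z/r$ so that $b_j-a_i\in\Z\nu_{i+j}$.
\end{lemm}
\begin{proof}
Project $\Lambda\otimes\R$ linearly to $\R^2$ so that distinct $\nu_t$ remain pairwise independent. We first study the images of the $2r$ points $a_i,b_j$, counted with multiplicity.

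Let $s\geq2$ be the number of distinct $\nu_t$, and let $\mu_t$ be the multiplicity of $\nu_t$. By ($*$), no $a_i$ coincides with a $b_j$. Also by ($*$), a line parallel to $\nu_t$ through one of the points contains exactly $\mu_t$ points of $a$ and $\mu_t$ points of $b$. So the convex hull is a polygon, and its two supporting lines parallel to $\nu_t$ contain edges. Together these $2s$ edges carry $4r$ points. There are only $2r$ points, and each lies on at most two edges. Hence every point is a vertex at which two of these edges meet.

It follows that the hull is a $2s$-gon whose vertices belong alternately to $a$ and $b$. Both ends of an edge parallel to $\nu_t$ have multiplicity $\mu_t$, so all the $\mu_t$ have a common value $\mu$. After projection, the left side of \eqref{eq:constant} is $P_1^\mu-P_2^\mu$, where $P_1\neq P_2$ are monic of degree $s$ in $Y$. This has degree at least $(\mu-1)s$ in $Y$. Therefore $\mu=1$ and $s=r$.

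Number the vertices cyclically as $p_n$, $n\in\Z/2r$, with $a_i=p_{2i}$ and $b_j=p_{2j+1}$. The lines in each of the $r$ directions match the vertices in pairs. By convexity, these pairs are the $\{p_n,p_{n'}\}$ for which $n+n'$ has a fixed odd value $2t+1$. Different directions give different $t\in\Z/r$. Indexing the $\nu_t$ accordingly gives $b_j-a_i\in\Z\nu_{i+j}$, and by ($*$) this holds in $\Lambda$ itself. In particular $p_{n+2}-p_{n-1}$ is proportional to $p_{n+1}-p_n$ in $\Lambda$. So all the points lie in an affine plane in $\Lambda\otimes\R$. We now work in that plane.

Let $r\geq3$. By \eqref{eq:constant}, the power sums of $a$ and $b$ agree in degrees less than $r$. Hence
\begin{equation}\label{eq:moments}
\sum_i\psi(a_i)=\sum_j\psi(b_j)\quad\text{for every polynomial function $\psi$ of degree less than $r$.}
\end{equation}
We use a classical Cayley--Bacharach argument; compare \cite[Proposition 1]{EGH96}. Take a conic through five of the vertices, and suppose that a vertex $p$ is not on it. The remaining $2r-6$ vertices can be joined in pairs by $r-3$ lines. These lines miss $p$, because no three vertices are collinear. We get a polynomial of degree at most $r-1$ which vanishes at every vertex except $p$, contrary to \eqref{eq:moments}. So the conic contains all the vertices. It contains no line, since two lines carry at most four vertices.

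The midpoints of parallel chords of a conic are collinear. So for each $t$ there is an affine reflection $\sigma_t$ with $\sigma_t(p_n)=p_{2t+1-n}$. The composite $\sigma_1\sigma_0$ sends $p_n$ to $p_{n+2}$. Its linear part is an element of order $r$ in $GL_2(\Q)$. Hence $r\in\{3,4,6\}$.
\end{proof}

\begin{lemm}\label{lemm:orbit}
Let $T$ be a $2$-dimensional torus, and let $\nu_t$, $t\in J$, be pairwise independent primitive characters. Then $Q_J=S(\{\nu_t\}_{t\in J})/T$ satisfies $H^q(Q_J)=0$ for every even $q>0$.
\end{lemm}
\begin{proof}
If $|J|=1$, then $Q_J$ is a point. Otherwise choose $t\in J$ and put $J'=J\setminus\{t\}$. The kernel $K$ of $\nu_t$ is a circle, and it acts on $\C^{J'}$ with nonzero weights. By making the $t$-th coordinate positive, we identify $Q_J\setminus Q_{J'}$ with the quotient of the open unit ball of $\C^{J'}$ by $K$. This is the open cone on a weighted projective space $P$. Thus $H^q(Q_J,Q_{J'})=\widetilde H^{q-1}(P)$. Weighted projective spaces have no integral cohomology in odd degrees \cite{Kaw73}. The lemma follows by induction on $|J|$.
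\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sphere}]
Tensoring $\C^a$ and $\C^b$ by the same character does not change $U(a,b)$. So we may assume that one $a_i$ is $0$.

Suppose first that all $\nu_t$ are equal to one element $\nu_0$. By ($*$), all $a_i$ and $b_j$ are multiples of $\nu_0$. The two representations then define bundles of rank $r$ over $S(\nu)/T=\C P^{r-1}$, and these have equal Chern classes by \eqref{eq:constant}. They are isomorphic by Lemma \ref{lemm:count}. A unitary isomorphism is the map we want.

Otherwise we use the indexing of Lemma \ref{lemm:polygon}. Replacing $\Lambda$ by the saturation of the subgroup generated by $\nu$, we may assume that $\dim T=2$. For a nonempty $J\subset\Z/r$, let $D_J$ be the subgroup generated by the differences of elements of $J$, and put
\begin{equation*}
G_J=\{(g_{ji})\in U(a,b)\mid g_{ji}=0\text{ unless } i+j\in J+D_J\}.
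\end{equation*}
This is a product of copies of $U(|D_J|)$, one for each coset of $D_J$. It is $T$-invariant, and $G_{J'}\subset G_J$ for $J'\subset J$.

Let $z\in S(\nu)$ have support $J$. Modulo the $\nu_t$ with $t\in J$, we have $a_i\equiv b_{t-i}\equiv a_{i+t'-t}$ for all $t,t'\in J$. So $a_i\equiv b_j$ whenever $i+j\in J+D_J$. Therefore the isotropy group of $z$ acts trivially on $G_J$. We shall construct an equivariant map $g$ such that $g(z)\in G_J$ whenever $z$ has support $J$.

Triangulate the semialgebraic set $Q=S(\nu)/T$ so that all the $Q_J$ are subcomplexes. After subdivision, $S(\nu)$ is a $T$-CW complex with one equivariant cell over each simplex \cite{Ill83}. Let $J(\sigma)$ be the support of the points over the interior of a simplex $\sigma$. If $\dim\sigma>0$, then
\begin{equation}\label{eq:stable}
\dim\sigma\leq 2|J(\sigma)|-3\leq 2|D_{J(\sigma)}|-3.
\end{equation}

We define $g$ skeleton by skeleton. The obstruction to extending it over a $q$-simplex $\sigma$ lies in $\pi_{q-1}(G_{J(\sigma)})$. By \eqref{eq:stable}, the homotopy groups in question are in the stable range of the unitary groups. So the obstruction vanishes for odd $q$. For even $q$ it lies in
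\begin{equation*}
\mathcal R(\sigma)=\text{the free abelian group on the cosets of $D_{J(\sigma)}$.}
\end{equation*}
If $\sigma'$ is a face of $\sigma$, the inclusion $G_{J(\sigma')}\subset G_{J(\sigma)}$ induces the natural projection $\mathcal R(\sigma')\to\mathcal R(\sigma)$. There is no twisting, since $T$ is connected.

Now apply the usual argument of equivariant obstruction theory \cite{Bre67}, with $G_J$ in place of the fixed point set of the isotropy group. The obstructions form a simplicial cocycle with coefficients in the system $\mathcal R$. By \eqref{eq:stable}, we also have $\pi_{q-1}(G_{J(\sigma')})=\mathcal R(\sigma')$ for each $(q-1)$-simplex $\sigma'$. So changing $g$ over these simplices changes the cocycle by an arbitrary coboundary. It remains to prove that $H^q(Q;\mathcal R)=0$ for even $q>0$.

Let $\mathcal K$ be the kernel of the map from $\mathcal R$ onto the constant system $\Z$ given by the sum of the coefficients. By Lemma \ref{lemm:orbit}, it suffices to show that $H^q(Q;\mathcal K)=0$ for even $q>0$. If $\dim\sigma\geq2$ and $\mathcal K(\sigma)\neq0$, then $J(\sigma)$ has at least three elements and lies in a coset of a proper subgroup. This forces $r=6$, and $J(\sigma)$ is $J_0=\{0,2,4\}$ or $J_1=\{1,3,5\}$. So for $r\leq4$ there are no cochains of degree at least $2$.

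For $r=6$, take the sum of the coefficients of the even cosets. This maps $\mathcal K$ onto the direct sum of the constant systems $\Z$ on the subcomplexes $Q_{J_0}$ and $Q_{J_1}$. The kernel vanishes on all simplices of dimension at least $2$. Hence, for $q\geq2$, the group $H^q(Q;\mathcal K)$ injects into $H^q(Q_{J_0})\oplus H^q(Q_{J_1})$. This is zero for even $q$ by Lemma \ref{lemm:orbit}.
\end{proof}

\section{Decomposable vector bundles}\label{sec:bundle}
Let $\E$ be a Bott system with $r_k\geq r\geq2$ for all $k$. Then $I$ vanishes in degrees less than $r$, and in degree $r$ it is spanned by the $f_k$ with $r_k=r$. We prove Theorem \ref{theo:bundle} by induction on the height. It is clear for a point, so assume that it holds for $B_0,\dots,B_{h-1}$.

\begin{lemm}\label{lemm:section}
If $\nu_1,\dots,\nu_r\in\Lambda$ are primitive and $\nu_1\cdots\nu_r\in I$, then $\bigoplus_tL_{\nu_t}$ has a nowhere vanishing section.
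\end{lemm}
\begin{proof}
Let $j$ be the smallest index such that all $\nu_t$ lie in $\Lambda_j$. Then $\nu_1\cdots\nu_r=cf_j+g$ with $c\in\Z$ and $g\in I_{j-1}$. The left side involves $x_j$. So $c\neq0$, $r_j=r$, and every $\nu_t$ involves $x_j$. Changing the sign of $\nu_t$ replaces $L_{\nu_t}$ by its conjugate. Hence we may write
\begin{equation*}
\nu_t=m_t(x_j+\gamma_t),\qquad m_t\in\Z_{>0},\quad \gamma_t\in\Lambda_{j-1}\otimes\Q.
\end{equation*}
With $E_j=\{x_j+a_i\}$, we have $c=m_1\cdots m_r$ and
\begin{equation}\label{eq:rational}
\prod_t(x_j+\gamma_t)-\prod_i(x_j+a_i)=g/c.
\end{equation}

Substituting $x_j=-\gamma_t$ gives $\prod_i m_t(a_i-\gamma_t)=-m_t^r\,g/c$. For a prime $p$ dividing $m_t$, each factor on the left is congruent to $-\nu_t$ modulo $p$, and so is nonzero modulo $p$. Therefore $m_t^r$ is the least positive integer whose product with $g/c$ lies in $\Sym(\Lambda)$. It follows that all the $m_t$ have the same value $m$.

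Now \eqref{eq:rational} says that $\prod_t(Y+m\gamma_t)-\prod_i(Y+ma_i)=g\in I_{j-1}$. By the induction hypothesis, $\bigoplus_tL_{m\gamma_t}\cong\bigoplus_iL_{ma_i}$ over $B_{j-1}$. Pull this back to $B$ and tensor with $L_{mx_j}$. We get $\bigoplus_tL_{\nu_t}\cong\bigoplus_{\ell\in E_j}L_{m\ell}$. The $m$-th powers of the coordinates on $S(E_j)$ form a nowhere vanishing section of the last bundle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:bundle}]
Suppose that $\bigoplus_iL_{a_i}$ and $\bigoplus_jL_{b_j}$ have the same total Chern class. The elementary symmetric functions of $a$ and $b$ of degree less than $r$ agree in $\Sym(\Lambda)$. Thus $\prod_j(Y+b_j)-\prod_i(Y+a_i)$ does not involve $Y$, and is an element $C$ of $I$. If $C=0$, then $a=b$ as multisets.

Otherwise $C=\prod_j(b_j-a_1)$, so \eqref{eq:constant} holds for suitable primitive $\nu_t$. Since $A$ is torsion-free, $\nu_1\cdots\nu_r\in I$. Lemma \ref{lemm:section} gives a $T$-equivariant map $Z\to S(\nu)$. Composing it with the map of Proposition \ref{prop:sphere}, we get a $T$-equivariant map $Z\to U(a,b)$. This is an isomorphism between the two bundles.
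\end{proof}

\section{Algebra isomorphisms of generalized Bott towers}\label{sec:algebra}
In this section the ranks are arbitrary. We use the following \emph{moves} on a Bott system $\E$.
\begin{itemize}
\item[(M1)] Replace a stage $E_k$ by $-E_k$, or permute the stages so that the result is a Bott system. For example, if $j>k$ and the weights of $E_j$ are congruent modulo $\Lambda_k$, then $E_j$ can be moved to position $k+1$.
\item[(M2)] Replace $E_k$ by a multiset of $r_k$ elements whose product lies in $I$, and which are congruent to the weights of $E_k$ modulo $\Lambda_{k-1}$.
\item[(M3)] Suppose that
\begin{equation*}
E_k=\{u+\beta_1,\dots,u+\beta_s\},\qquad E_{k+1}=\{(v+u)/m,\ (v-u)/m\},
\end{equation*}
where $s$ is even, $m\in\{1,2\}$, $u,v\in\Lambda\otimes\Q$ and $\beta_i\in\Lambda_{k-1}\otimes\Q$. Suppose also that $\Phi(X)=\prod_i(X+\beta_i)$ is an even polynomial in $(A_{k-1}\otimes\Q)[X]$. Interchange $u$ and $v$ in both stages.
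\end{itemize}
For Bott manifolds, (M1) and (M2) include the switching and twisting operations of \cite{CHJ25}.

\begin{lemm}\label{lemm:moves}
A move produces a Bott system with the same ideal $I$, the same total Pontrjagin class in $A$, and the same set of lines $\{\Q y_1,\dots,\Q y_h\}$, where $y_k=\sum_{\ell\in E_k}\ell$.
\end{lemm}
\begin{proof}
This is clear for (M1). In (M2), the old and new products are monic of degree $r_k$ in $x_k$. By Lemma \ref{lemm:basic} (1), their coefficients agree in $A_{k-1}$. So the ideal is unchanged, and the old and new weights have the same elementary symmetric functions in $A$. The other claims follow from this and \eqref{eq:ring}.

In (M3), the elements $v+\beta_i=(u+\beta_i)+(v-u)$ lie in $\Lambda$. Also $2u/m\in\Lambda$, so $2\beta_1/m\in\Lambda_{k-1}$. The two weights of the new stage $k+1$ differ by $2v/m$, which therefore lies in $\Lambda_{k-1}+\Z(v+\beta_1)$. The group $\Lambda_{k+1}$ is unchanged. So the result is a Bott system.

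The relation $f_{k+1}=(v^2-u^2)/m^2$ only changes sign. Since $\Phi$ is even, $\Phi(v)\equiv\Phi(u)$ modulo $I_{k-1}$ and $v^2-u^2$. Thus the two ideals agree over $\Q$. They agree over $\Z$ because both quotient rings are torsion-free. The product $\prod_i(1+(u+\beta_i)^2)=\Phi(u+\sqrt{-1})\Phi(u-\sqrt{-1})$ is even in $u$, so the Pontrjagin class is unchanged. Finally $\sum_i\beta_i=0$, so the lines $\Q y_k=\Q u$ and $\Q y_{k+1}=\Q v$ are interchanged.
\end{proof}

\begin{theo}\label{theo:moves}
Let two Bott systems on $\Lambda$ have the same ideal and the same first $e$ stages, where $0\leq e\leq h$. Then moves which do not involve these stages transform them into the same Bott system.
\end{theo}

Fix a Bott system $\E$ and $e<h$, and put $U=\Lambda_e$. A bar denotes reduction modulo $U$. The stages $\bar E_{e+1},\dots,\bar E_h$ form a Bott system on $\Lambda/U$ with ideal $\bar I$. By Lemma \ref{lemm:basic} (3), the group $M=\bar I/\Sym^{>0}(\Lambda/U)\bar I$ is free with basis $\bar f_{e+1},\dots,\bar f_h$.

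Let $F$ be a multiset of $s\geq2$ elements of $\Lambda$ which are congruent modulo $U$, and let $x\in F$. We call $F$ \emph{admissible} if its product lies in $I$ and the class of $\bar x^s$ in $M$ is primitive. This forces $\bar x$ to be primitive. Admissibility depends only on $I$ and $U$. Stage $e+1$ of any Bott system with ideal $I$ and with the same first $e$ stages is admissible.

The \emph{level} of an element of $\Lambda$ is the smallest $j$ such that it lies in $\Lambda_j$. The level of $F$ is that of $x$. Let $F$ be admissible, of level $j>e$. Write $x\equiv mx_j$ modulo $\Lambda_{j-1}$. By (M1), we may assume that $m>0$.

\begin{lemm}\label{lemm:dichotomy}
One of the following holds.
\begin{enumerate}
\item $r_j=s$ and $m=1$. In this case {\rm(M2)} replaces $E_j$ by $F$, and {\rm(M1)} moves it to position $e+1$.
\item $r_j=2$ and $s$ is even. Moreover, there is an index $k$ with $e<k<j$ and $r_k=s$ which has the following property. For any choice of weights $\ell_l\in E_l$, where $e<l<j$ and $l\neq k$, the difference of the two weights of $E_j$ is not in the span of $U$ and the $\ell_l$.
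\end{enumerate}
\end{lemm}
\begin{proof}
Write $\bar x^s=\sum_{e<l\leq j}g_l\bar f_l$ with homogeneous $g_l\in\Sym(\Lambda_j/U)$. The $g_l$ with $r_l=s$ are integers, and their greatest common divisor is $1$ by admissibility. If $r_j=s$, then $g_j=m^s$, as we see from the coefficient of $x_j^s$. So, unless (1) holds, there is $k<j$ with $r_k=s$ and $g_k\neq0$.

Choose the weights $\ell_l$ and set them equal to zero. This maps $\Lambda_j/U$ onto a lattice with basis $x_k,x_j$, and the identity becomes
\begin{equation*}
x^s-g_kx_k^s=g_jf_j.
\end{equation*}
Here $x$ and $x_k$ are independent. So the real linear factors of the left side are simple, there are at most two of them, and there are two only if $s$ is even. Since $f_j$ is a product of $r_j\geq2$ real linear forms, we get (2).
\end{proof}

A similar count of real roots is used in \cite[Lemma 3.4]{HT26}, where $r_j\geq3$.

Suppose that (1) fails. Write $E_j=\{(y+\alpha)/2,(y-\alpha)/2\}$, so that $\alpha\in\Lambda_{j-1}$ and $y^2=\alpha^2$ in $A$. Let $v$ be the barycenter of $F$, and write
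\begin{equation*}
F=\{v+\beta_i\},\qquad \Phi(X)=\prod_i(X+\beta_i),\qquad v=\frac m2y+w,\qquad u=\frac m2\alpha.
\end{equation*}
Here $\beta_i\in U\otimes\Q$, $\sum_i\beta_i=0$ and $w\in\Lambda_{j-1}\otimes\Q$. Expand the relation $\Phi(v)=0$ around $w$, and take the coefficient of $y$ with respect to the basis $1,y$. This gives
\begin{equation}\label{eq:odd}
\sum_{i\text{ odd}}\frac{\Phi^{(i)}(w)}{i!}\,u^{i-1}=0\quad\text{in }A_{j-1}\otimes\Q.
\end{equation}

\begin{lemm}\label{lemm:large}
If $s\geq3$, then moves involving only the stages $e+1,\dots,j$ make $F$ the stage $e+1$.
\end{lemm}
\begin{proof}
We use induction on $j$. We may assume that Lemma \ref{lemm:dichotomy} (1) fails, so that $s\geq4$ is even.

We first show that $\bar w=0$. Modulo $U$, the left side of \eqref{eq:odd} is $\bar w\,\Theta(\bar w,\bar u)$, where
\begin{equation*}
\Theta(w,u)=\sum_{i\text{ odd}}\binom si w^{s-1-i}u^{i-1}
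\end{equation*}
is a positive definite binary form. The product $\bar w\,\Theta(\bar w,\bar u)$ has degree $s-1$. So it lies in the ideal $\mathfrak a$ of $\Sym(\Lambda_{j-1}/U)\otimes\Q$ generated by the $\bar f_l$ with $e<l<j$ and $r_l<s$. This ideal is a complete intersection. Hence its associated primes are minimal, and each is generated by one weight from each of these stages. The index $k$ of Lemma \ref{lemm:dichotomy} (2) is not among these stages, so no associated prime contains $\bar u$. By definiteness, none contains $\Theta(\bar w,\bar u)$. Therefore $\bar w\in\mathfrak a$. Since $\mathfrak a$ contains no nonzero linear form, $w\in U\otimes\Q$.

The retraction $A_j\to A_{j-1}$ which kills $(y-\alpha)/2$ sends $F$ to
\begin{equation*}
F_1=\{u+w+\beta_i\}\subset\Lambda_{j-1}.
\end{equation*}
So the product of $F_1$ lies in $I$. The difference $\bar v^s-\bar u^s$ is the product of $\bar f_j$ and a form of degree $s-2>0$. Hence $\bar u^s$ and $\bar v^s$ have the same class in $M$, and $F_1$ is admissible. By induction we may assume that $E_{e+1}=F_1$. The moves used for this do not change $E_j$.

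Now $\bar u$ is a basis of $\Lambda_{e+1}/U$, and $\alpha=2u/m$ lies in $\Lambda$. So $m\in\{1,2\}$ and $\alpha\in\Lambda_{e+1}$, and we can move $E_j$ to position $e+2$. The powers $1,u,\dots,u^{s-1}$ are independent over $A_e\otimes\Q$. Thus \eqref{eq:odd} gives $\Phi^{(i)}(w)=0$ for every odd $i$. For $i=s-1$ this says that $w=0$. The remaining equations then say that $\Phi$ is even over $A_e\otimes\Q$. We have reached
\begin{equation*}
E_{e+1}=\{u+\beta_i\},\qquad E_{e+2}=\{(v+u)/m,\ (v-u)/m\},
\end{equation*}
and (M3) makes $F$ the stage $e+1$.
\end{proof}

When $F$ has two elements, let $\delta(F)\in A_e$ be the square of their difference.

\begin{lemm}\label{lemm:two}
If $s=2$, then moves which do not involve the first $e$ stages achieve one of the following.
\begin{enumerate}
\item $E_{e+1}=F$.
\item $E_{e+1}$ has rank $2$, and $\delta(F)=c^2\,\delta(E_{e+1})\neq0$ for an integer $c$ with $|c|\geq3$.
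\end{enumerate}
\end{lemm}
\begin{proof}
By Lemma \ref{lemm:dichotomy}, we may assume that $r_j=2$ and $m\geq2$. Equation \eqref{eq:odd} gives $w=0$, so $2\bar x=m\bar y$. Since $\bar x$ is primitive, $m=2$ and $v=y$. Thus $F=\{y+\beta,y-\beta\}$ with $\beta\in U$, and $\alpha^2=y^2=\beta^2$ in $A$. Moreover $\alpha\notin U+2\Lambda$, because $\alpha\equiv y$ modulo $2\Lambda$ and $\bar y=\bar x$.

Let $l>e$ be the level of $\alpha$, and write $\alpha\equiv cx_l$ modulo $\Lambda_{l-1}$. The relation $\alpha^2=\beta^2$ forces $r_l=2$. Write $E_l=\{(y_l\pm\alpha_l)/2\}$. Comparing the coefficients of $1$ and $y_l$ in $\alpha^2=\beta^2$, we get
\begin{equation*}
\alpha=\frac c2\,y_l,\qquad \Bigl(\frac c2\,\alpha_l\Bigr)^2=\beta^2.
\end{equation*}
If $c$ is even, then $c\alpha_l/2$ is congruent to $\alpha$ modulo $2\Lambda$ and has the same square. So (M2) applied to $E_j$ replaces $\alpha$ by $c\alpha_l/2$. This lowers the level of $\alpha$ and keeps $\alpha\notin U+2\Lambda$. After finitely many such steps, $c$ is odd. Then $y_l$ is divisible by $2$, and
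\begin{equation*}
E_l=\{u_0+\gamma,\ u_0-\gamma\},\qquad \alpha=cu_0,\qquad c^2\gamma^2=\beta^2,
\end{equation*}
with $u_0\in\Lambda$ and $\gamma\in\Lambda_{l-1}$.

Lemma \ref{lemm:basic} (2) gives a retraction $A_{l-1}\to A_e$. It fixes $\beta^2$, so it fixes $\gamma^2$. By (M2) we may replace $\gamma$ by its image, and so assume that $\gamma\in U$. Move $E_l$ to position $e+1$ and $E_j$ to position $e+2$. If $\gamma^2\neq\beta^2$, then (2) holds.

If $\gamma^2=\beta^2$, then $u_0^2=\beta^2=y^2$. Since $c$ is odd, two moves (M2) replace these two stages by $\{u_0\pm\beta\}$ and $\{(y\pm u_0)/2\}$. Now (M3), with $m=2$, gives (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:moves}]
It suffices to make the two systems agree in stage $e+1$. Let $F$ be stage $e+1$ of one of them, and apply Lemma \ref{lemm:large} or Lemma \ref{lemm:two} to the other. We are done unless Lemma \ref{lemm:two} (2) occurs. In that case we exchange the roles of the two systems and repeat. Each repetition divides a nonzero element of the finitely generated free abelian group $A_e$ by at least $9$. So the process stops.
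\end{proof}

\section{Realizing algebra isomorphisms}\label{sec:realize}

\begin{lemm}\label{lemm:realize}
The following moves produce equivalent Bott systems:
\begin{enumerate}
\item every move {\rm(M1)};
\item a move {\rm(M2)} from $E_k$ to $\widetilde E_k$, if $\bigoplus_{\ell\in E_k}L_{\ell-x_k}\cong\bigoplus_{\ell\in\widetilde E_k}L_{\ell-x_k}$ over $B_{k-1}$;
\item a move {\rm(M3)} with $s=2$.
\end{enumerate}
If the move does not involve the first $e$ stages, then the equivalence commutes with the projections to $Z_e$.
\end{lemm}
\begin{proof}
For (1), conjugate the coordinates on one sphere, or permute the spheres. For (2), choose a smooth unitary isomorphism. It is a $T$-equivariant family of unitary maps $\C^{E_k}\to\C^{\widetilde E_k}$ parametrized by $Z_{k-1}$. Apply it to the $k$-th sphere.

For (3), we use the formula of \cite[Section 3]{Ish21} with general weights. We have $\beta_2=-\beta_1$. Let $z_1,z_2,z_3,z_4$ be the coordinates of weights $u+\beta_1$, $u-\beta_1$, $(v+u)/m$ and $(v-u)/m$. Let $(\zeta,\omega)$ be the unit vector in the direction of $(z_3^m,z_4^m)$, so that $\zeta$ and $\omega$ have weights $v+u$ and $v-u$. The map
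\begin{equation*}
(z_1,z_2,z_3,z_4)\mapsto(\omega z_1+\zeta\overline{z_2},\ \omega z_2-\zeta\overline{z_1},\ z_3,\ \overline{z_4})
\end{equation*}
is orthogonal in $(z_1,z_2)$ for fixed $(z_3,z_4)$. So it is a diffeomorphism of $S^3\times S^3$. Its components have weights $v+\beta_1$, $v-\beta_1$, $(u+v)/m$ and $(u-v)/m$, as required.
\end{proof}

\begin{theo}\label{theo:relative}
Let $B$ and $B'$ be the top spaces of two generalized Bott towers of height $h$ which share $B_0,\dots,B_e$. Suppose that all the fibers above $B_e$ are $\C P^1$. Then every graded isomorphism $H^*(B)\to H^*(B')$ of $H^*(B_e)$-algebras is induced by a diffeomorphism $B'\to B$ over $B_e$.
\end{theo}
\begin{proof}
The two Bott systems have the same ideal and the same first $e$ stages. The moves given by Theorem \ref{theo:moves} involve only stages of rank $2$. In a move (M2) the two bundles have the same Chern classes, so they are isomorphic by Theorem \ref{theo:bundle} with $r=2$. Hence Lemma \ref{lemm:realize} applies to every move.
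\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
By Lemma \ref{lemm:toric}, the given isomorphism is described by two Bott systems with the same ideal $I$. Let $\E'$ be the one which satisfies the hypothesis, and let $\E$ be the other. They have the same multiset of ranks. For type $(1,\dots,1)$, apply Theorem \ref{theo:relative} with $e=0$. In all other cases every rank is at least $3$, and $\E'$ satisfies \eqref{eq:type}.

Suppose that $\E$ and $\E'$ have the same first $e$ stages. Put $F=E'_{e+1}$, and choose $x\in F$. There is no stage of rank $2$, so Lemma \ref{lemm:dichotomy} (1) holds. Thus, apart from moves (M1), a single move (M2) from $E_j$ to $F$ makes $\E$ agree with $\E'$ in one more stage. The bundles
\begin{equation*}
V=\bigoplus_{\ell\in E_j}L_{\ell-x},\qquad V'=\bigoplus_{\ell\in F}L_{\ell-x}
\end{equation*}
have the same Chern classes, and it suffices to show that they are isomorphic over $B_{j-1}$.

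The ideal $I$ vanishes in degree $2$. So $\sum_{\ell\in E_j}(\ell-x)^2=\sum_{\ell\in F}(\ell-x)^2$ in $\Sym(\Lambda)$. The right side vanishes modulo $\Lambda_e$. A sum of squares of real linear forms vanishes only if every form does. Hence $\ell-x\in\Lambda_e$ for all $\ell\in E_j$. Thus $V$ and $V'$ are pulled back from bundles over $B_e$, and these have the same Chern classes by Lemma \ref{lemm:basic} (1).

If $e=0$ there is nothing to prove. Otherwise \eqref{eq:type} holds for $k=e+1$. The two bundles over $B_e$ are isomorphic by Theorem \ref{theo:bundle} under the first inequality, and by Lemma \ref{lemm:count} under the second. By Lemma \ref{lemm:realize} and induction on $e$, the systems $\E$ and $\E'$ are equivalent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:finite}]
Part (1) follows from Lemma \ref{lemm:toric}, Theorem \ref{theo:moves} and Lemma \ref{lemm:moves}.

For (2), we bound the number of equivalence classes of Bott systems with a given ideal $I$. By Theorem \ref{theo:moves} and Lemma \ref{lemm:moves}, all these systems have the same set of lines $\Q y_k$. Since $\Lambda_k=\Lambda\cap(\Q y_1+\dots+\Q y_k)$, there are at most $h!$ possibilities for the flag $\Lambda_1\subset\dots\subset\Lambda_h$.

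Fix the flag, and fix $x_k\in\Lambda_k$ generating $\Lambda_k/\Lambda_{k-1}$. By (M1), we may assume that the weights of $E_k$ are congruent to $x_k$ modulo $\Lambda_{k-1}$. The rank and the Chern classes of $\bigoplus_{\ell\in E_k}L_{\ell-x_k}$ are the degree and the coefficients of the minimal polynomial of $x_k$ over $A_{k-1}$. So they are determined by $I$ and our choices. The Betti numbers of $B_{k-1}$ are at most $2^d$. By Lemma \ref{lemm:count}, this bundle belongs to one of at most
\begin{equation*}
C(d)=\max_{2\leq r\leq d+1}\ \prod_{r<q\leq d}|\pi_{2q-1}(U(r))|^{2^d}
\end{equation*}
isomorphism classes. As in Lemma \ref{lemm:realize} (2), an equivalence of the first $k-1$ stages and an isomorphism of these bundles give an equivalence of the first $k$ stages. So each flag accounts for at most $C(d)^h$ equivalence classes. Since $h\leq d$, we can take $N(d)=d!\,C(d)^d$.
\end{proof}

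\end{document}
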